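\documentclass[aps,pra,onecolumn,amsmath,amssymb,10pt]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Hq}{\mathcal H}

\begin{document}

\title{Persistence of entanglement and quantum discord in open cavity QED models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a leaky cavity mode coupled to a finite-dimensional emitter, in the full Fock space and for every initial state with finite photon-number moments. When leakage is the only loss of energy, we prove a dichotomy. Either the coupling never acts on the state, or light and matter are distillably entangled at all times outside a set of finite total duration. This covers the Jaynes--Cummings model, the Tavis--Cummings model with any number of atoms, and the $\mathrm{OH}^+$ model. The dichotomy survives dephasing, and also spontaneous emission of the atoms at rates below the leakage rate $\gamma$. For the resonant Jaynes--Cummings model with coupling $g$ and emission rate $\Gamma$, a non-vacuum state that stays separable forever exists if and only if $\gamma\le\Gamma\le\gamma+8g/\sqrt3$. For phase-invariant states of the Jaynes--Cummings and $\mathrm{OH}^+$ models, we also find the leading late-time term of the quantum discord and show that the entanglement of formation is exponentially smaller.
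\end{abstract}

\maketitle

\section{Introduction}

Entanglement \cite{Horodecki} and quantum discord \cite{Discord} are two standard ways to describe quantum correlation, and they respond differently to noise. Entanglement can vanish after a finite time even when the environment is at zero temperature. This is known as sudden death \cite{Yu,Hegde}. If the stationary state is entangled, or lies in the interior of the separable set, it decides the fate of entanglement. A pure product state lies on the boundary, and then geometry alone gives no answer \cite{Drumond}.

A leaky cavity belongs to this boundary case. Its basic descriptions in quantum electrodynamics (QED) are the Jaynes--Cummings model (JCM) \cite{JC} and the Tavis--Cummings model (TCM) \cite{TC}. Atom--field entanglement in the closed JCM has been studied in detail \cite{Bose,Scheel,Quesada,Karri}. There, some thermal product states keep a positive partial transpose forever \cite{Scheel}, and bound entanglement occurs \cite{Quesada}. For the damped model, spectral solutions of the master equation are known \cite{Spectral}, and correlations have been followed from particular initial states \cite{Rendell,Gonzalez}. Miao and Li \cite{Miao} simulated the JCM and an $\mathrm{OH}^+$ model with one excitation. In the JCM they observed that discord follows the concurrence and that both decay faster as leakage grows. In the $\mathrm{OH}^+$ model they observed an oscillating decay of discord. The JCM with one excitation is also solvable through the formulas of Wootters and of Koashi and Winter \cite{Rank2}. These formulas do not reach thermal or coherent fields or many excited atoms, and we know of no earlier result that decides the fate of light--matter entanglement for arbitrary initial states of these open models.

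Here we prove such a result. Theorem~\ref{thm:ring} shows that light which decays more slowly than in the empty cavity must be entangled with the emitter, except during a finite total time. Theorem~\ref{thm:dich} shows that this slow decay occurs whenever light and matter interact at all. Theorem~\ref{thm:phase} gives the exact range of spontaneous emission rates in which the conclusion fails for the resonant JCM. Theorem~\ref{thm:discord} gives the late-time law of the discord. The main idea is that a positive partial transpose forces the decay rates of the factorial photon moments to form a concave sequence. Slow decay is incompatible with this, because the emitter can store only finitely many excitations.

\section{Quantum entanglement}

Subsystem $\A$ is a field mode with annihilation operator $a$. Subsystem $\B$, the matter, is finite dimensional and has an excitation number $M$ with spectrum in $\{0,\dots,m\}$. We put $Q=a^\dagger a+M$ and write $\Hq_q$ for the finite-dimensional eigenspace $Q=q$. A state is \emph{regular} if $\av{Q^k}<\infty$ for all $k$. Fock, coherent, squeezed and thermal fields are regular, whatever their correlations with the matter. A state is \emph{phase invariant} if it commutes with $Q$.

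\subsection{Partial transposition}

For an operator $B$ on $\B$, define
\begin{equation}
F_n=\av{a^{\dagger n}a^n},\qquad G_n=\av{a^{\dagger n}a^nB^\dagger B},\qquad Z_n=\av{a^{\dagger n}a^{n-1}B}.
\end{equation}
We use the following moment criterion of Hillery--Zubairy and Shchukin--Vogel type \cite{Moments,HDN}: a regular state is distillable if, for some $n\ge1$,
\begin{equation}\label{eq:wit}
|Z_n|^2>F_{n-1}G_n .
\end{equation}
To see this, suppose that every compression of the state to two adjacent photon numbers $p,p+1$ has a positive partial transpose. The Cauchy--Schwarz inequality in the transposed state gives
\[
\bigl|\av{\,|p+1\rangle\langle p|\otimes B\,}\bigr|^2\le\av{\,\pr p\,}\,\av{\,\pr{p+1}\otimes B^\dagger B\,}.
\]
With falling factorials, $a^{\dagger n}a^{n-1}=\sum_p\sqrt{(p)_{n-1}(p+1)_n}\,|p+1\rangle\langle p|$. Cauchy--Schwarz in the sum over $p$ then gives $|Z_n|^2\le F_{n-1}G_n$. So Eq.~\eqref{eq:wit} implies that some compression is a $2\times d$ state with a non-positive partial transpose. All such states are distillable \cite{Dur}.

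\subsection{Entanglement of formation}

We write $S(\sigma)=-\Tr\sigma\ln\sigma$, also for unnormalized $\sigma\ge0$. The entanglement of formation $E_F$ is the least average entropy of entanglement over pure-state decompositions. An unnormalized vector with squared Schmidt coefficients $x,y$ contributes
\begin{equation}
h(x,y)=(x+y)\ln(x+y)-x\ln x-y\ln y
\end{equation}
to that average. The function $h$ is increasing, concave and homogeneous of degree one. Hence $\sum_ih(x_i,y_i)\le h(\sum_ix_i,\sum_iy_i)$.

\section{Quantum discord}

Let $\mathcal I(\rho)=S(\rho_\A)+S(\rho_\B)-S(\rho)$. A measurement $\{\Pi_k\}$ on the field leaves the matter in the unnormalized states $\sigma_k=\Tr_\A[(\Pi_k\otimes I)\rho]$, with probabilities $p_k=\Tr\sigma_k$. The discord is
\begin{equation}\label{eq:D}
\mathcal D=\mathcal I(\rho)-\sup_{\{\Pi_k\}}\Bigl[S(\rho_\B)-\sum_kp_kS(\sigma_k/p_k)\Bigr].
\end{equation}
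Our bounds hold both for projective and for generalized measurements.

Let $\bar\sigma$ be obtained from $\sigma$ by deleting the matrix elements between different eigenspaces of $M$. The quantity
\[
\Delta S(\sigma)=S(\bar\sigma)-S(\sigma)=S(\sigma\|\bar\sigma)
\]
is the relative entropy of asymmetry, used for systems with a conserved charge in Refs.~\cite{Asym}. It is homogeneous and subadditive, and it is at most $\ln(m+1)\Tr\sigma$.

If $\rho$ is regular and phase invariant, then $\bar\rho$ is the state after photon counting, and it has the same marginals as $\rho$. Therefore $\mathcal I(\rho)-\mathcal I(\bar\rho)=\Delta S(\rho)$, and photon counting gives the bracket in Eq.~\eqref{eq:D} the value $\mathcal I(\bar\rho)$. For any measurement, the bracket equals the corresponding bracket for $\bar\rho$ plus $\sum_k\Delta S(\sigma_k)$. The bracket for $\bar\rho$ is at most $\mathcal I(\bar\rho)$ by data processing. Thus
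\begin{equation}\label{eq:sand}
0\le\Delta S(\rho)-\mathcal D\le\sup_{\{\Pi_k\}}\sum_k\Delta S(\sigma_k).
\end{equation}

\section{Jaynes--Cummings model}

\subsection{Hamiltonian}

The JCM has one two-level atom with lowering operator $\varsigma$. Its basis is $\ket{p,l}$, with $p$ photons and atomic level $l=0,1$. In the rotating wave approximation, with $\hbar=1$,
\begin{equation}\label{eq:H}
H=\omega a^\dagger a+H_\B+V,\qquad V=a^\dagger B+aB^\dagger ,
\end{equation}
where $M=\varsigma^\dagger\varsigma$, $H_\B=\omega_aM$ and $B=g\varsigma$ with $g>0$. More generally, an \emph{emitter} is any finite-dimensional matter system coupled as in Eq.~\eqref{eq:H}, with $[M,H_\B]=0$ and $[M,B]=-B$.

\subsection{Quantum master equation}

The cavity leaks at a rate $\gamma>0$. The matter may have finitely many decay operators $L_i$, with $[M,L_i]=-L_i$, and Hermitian dephasing operators $D_j$, with $[M,D_j]=0$. The Lindblad equation is $\dot\rho=\Lambda\rho+J\rho$, where
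\begin{gather}
\Lambda\rho=K\rho+\rho K^\dagger+\sum_jD_j\rho D_j,\qquad J\rho=\gamma a\rho a^\dagger+\sum_iL_i\rho L_i^\dagger,\label{eq:Lam}\\
K=-iH-\tfrac12R-\tfrac12\sum_jD_j^2,\qquad R=\gamma a^\dagger a+\sum_iL_i^\dagger L_i .\nonumber
\end{gather}
Since $Q$ never increases, this is a finite-dimensional equation for states with bounded $Q$. The evolution extends to all states by trace-norm continuity. The diagonal blocks $\rho_q$ on $\Hq_q$ satisfy
\begin{equation}\label{eq:Duh}
\rho_q(t)=e^{(t-t_0)\Lambda}\rho_q(t_0)+\int_{t_0}^te^{(t-s)\Lambda}J\rho_{q+1}(s)\,ds,
\end{equation}
and both terms are positive.

Call an operator \emph{admissible} if it commutes with $Q$ and its norm on $\Hq_q$ grows at most polynomially in $q$. For a regular initial state, its expectation is a sum of finite-dimensional contributions, one from each initial block, and the sum converges uniformly in time. Such expectations are therefore bounded and obey the Heisenberg equations. All initial states below are regular.

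\section{Tavis--Cummings model}

The TCM with $N$ atoms is the emitter with
\[
M=\sum_{i=1}^N\varsigma_i^\dagger\varsigma_i,\qquad B=\sum_{i=1}^Ng_i\varsigma_i\ne0,\qquad L_i=\sqrt{\Gamma_i}\,\varsigma_i .
\]
We allow any $H_\B$ that commutes with $M$, so detunings and dipole--dipole interactions are included. For $N=1$ this is the JCM, and we write $\Gamma$ for its emission rate.

The $\mathrm{OH}^+$ model of Ref.~\cite{Miao} has an electronic qubit $\varsigma_a$ and a bond qubit $\varsigma_b$. It is the emitter with
\[
M=\varsigma_a^\dagger\varsigma_a,\qquad H_\B=\omega_aM+\omega_b\varsigma_b^\dagger\varsigma_b+\hat g_b(\varsigma_b+\varsigma_b^\dagger),\qquad B=\hat g_a\varsigma_a .
\]
Here $\hat g_b$ depends on the electronic level, and $\hat g_a$ takes one of two nonzero values according to the bond state. Leakage is its only noise.

\section{Results}

The \emph{decay rate} of a bounded function $F$ is
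\[
r[F]=\sup\{\mu:F(t)=O(e^{-\mu t})\}\in[0,\infty].
\]
We put $f_n=r[F_n]$. Thus $f_0=0$, and $f_1$ is the decay rate of the mean photon number. A set of times is \emph{thin} if its part beyond $T$ has Lebesgue measure $O(e^{-cT})$ for some $c>0$. A thin set has finite total duration. We need four lemmas.

\begin{lemma}\label{lem:exp}
Let $O$ be admissible.

(i) If $O$ vanishes on $Q<m+k$, where $k\ge1$, then $\av O=O(e^{-\gamma kt})$. In particular, $f_n\ge\gamma(n-m)$ for all $n$.

(ii) If $r=r[\av O]$ is finite, then $\int_T^{T+1}|\av O|\,dt\ge ce^{-rT}$ for some $c>0$ and all large $T$. Moreover, $\{t:|\av O|\le e^{-(r+\eta)t}\}$ is thin for every $\eta>0$.
\end{lemma}

\begin{proof}
(i) Let $x=\max(Q-m,0)$ and $\phi_k(Q)=\binom xk$. Since $R\ge\gamma x$, the Heisenberg derivative of $\phi_k$ is
\[
-[\phi_k(Q)-\phi_k(Q-1)]R\le-\gamma k\,\phi_k(Q).
\]
Hence $\av{\phi_k}=O(e^{-\gamma kt})$. If $O$ grows at most like $q^l$, then $|\av O|\le C\av{\phi_k+\phi_{k+l}}$, which proves (i).

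(ii) Choose $k$ with $\gamma k>r+\eta$. The blocks $\rho_q$ with $q<m+k$ obey a finite linear system with constant coefficients and a forcing term $O(e^{-\gamma kt})$. Split this system into generalized eigenspaces. If the eigenvalue has real part greater than $-\gamma k$, extend the variation-of-constants integral to infinity. This gives a homogeneous solution up to an error $O(e^{-\gamma kt})$. The other components are $O(e^{-\gamma kt})$ up to polynomial factors. Together with (i), this yields
\[
\av O=P(t)+o(e^{-(r+\eta)t}),\qquad P(t)=\sum_jP_j(t)e^{\mu_jt},
\]
with finitely many distinct $\mu_j$ and nonzero polynomials $P_j$.

Let $\mu_1$ have the largest real part. In $s\mapsto P(T+s)$, the coefficient of $s^{\deg P_1}e^{\mu_1s}$ is a fixed nonzero multiple of $e^{\mu_1T}$. Equivalence of norms in finite dimension gives $\int_T^{T+1}|P|\ge ce^{T\operatorname{Re}\mu_1}$. Hence $\operatorname{Re}\mu_1=-r$, and the first claim follows.

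For the second claim we use the Tur\'an--Nazarov inequality \cite{Nazarov}. For a linear combination $P$ of $d$ exponentials $e^{\mu_jt}$, an interval $I$ of length one, and $E\subset I$ of positive measure, it states that
\[
\sup_I|P|\le e^{\max_j|\operatorname{Re}\mu_j|}\,(C/|E|)^{d-1}\sup_E|P|,
\]
with an absolute constant $C\ge1$. Letting exponents merge extends it to our $P$, for any $d\ge\sum_j(1+\deg P_j)$. Take $d\ge2$, and let $E$ be the part of the exceptional set in $[T,T+1]$. We get $|E|^{d-1}=O(e^{-\eta T})$, and summing over unit intervals finishes the proof.
\end{proof}

The next lemma is a form of the usual observability criterion of linear systems theory. We call a subspace \emph{invariant} if $K$ and all $D_j$ map it into itself.

\begin{lemma}\label{lem:obs}
Let $\Lambda$ have the form \eqref{eq:Lam} on a finite-dimensional space, with an arbitrary $K$, and let $O\ge0$. The kernel of $\int_0^1e^{s\Lambda^*}(O)\,ds$ is the largest invariant subspace contained in $\ker O$.
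\end{lemma}

\begin{proof}
The Dyson expansion writes the expectation of this operator in a vector $\psi$ as a sum of integrals of $\|O^{1/2}e^{s_kK}D_{j_k}\cdots D_{j_1}e^{s_0K}\psi\|^2$. The sum vanishes exactly when all these functions vanish. By analyticity, this means that $O$ annihilates every word in $K$ and the $D_j$ applied to $\psi$.
\end{proof}

\begin{lemma}\label{lem:G}
For $n\ge0$ we have $r[G_n]\ge f_{n+1}$. If $F_{n+1}\equiv0$, then $G_n\equiv0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:obs} on $\Hq_q$ with $O=a^{\dagger(n+1)}a^{n+1}$. A vector in the kernel satisfies $a^{n+1}\psi=a^{n+1}K\psi=0$. Since
\[
[a^{n+1},K]=-(n+1)\bigl[(i\omega+\gamma/2)a^{n+1}+ia^nB\bigr],
\]
it also satisfies $a^nB\psi=0$. In finite dimension, this inclusion of kernels means that $a^{\dagger n}a^nB^\dagger B\le C_q\int_0^1e^{s\Lambda^*}(O)\,ds$ on $\Hq_q$ for some $C_q$. By Eq.~\eqref{eq:Duh},
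\[
\Tr[a^{\dagger n}a^nB^\dagger B\rho_q(t)]\le C_q\int_0^1F_{n+1}(t+s)\,ds .
\]
This proves the second claim. For the first, sum over $q<m+k$, bound the other blocks by Lemma~\ref{lem:exp}(i), and let $k$ be arbitrarily large.
\end{proof}

\begin{lemma}\label{lem:corner}
Suppose that $n\ge1$, $f_n<\infty$, $f_n\ne\gamma n$ and $f_{n-1}+f_{n+1}>2f_n$. Then Eq.~\eqref{eq:wit} holds outside a thin set.
\end{lemma}

\begin{proof}
The Heisenberg equation for $F_n$ is
\begin{equation}\label{eq:flux}
\dot F_n+\gamma nF_n=2n\operatorname{Im}Z_n .
\end{equation}
If $f_n<\gamma n$, integration from $0$ gives $f_n\ge\min(\gamma n,r[Z_n])$. If $f_n>\gamma n$, then $F_n(t)=-2n\int_t^\infty e^{\gamma n(s-t)}\operatorname{Im}Z_n(s)\,ds$. In both cases
\begin{equation}\label{eq:rZ}
r[Z_n]\le f_n .
\end{equation}
Choose $\eta>0$ with $f_{n-1}+f_{n+1}>2(f_n+\eta)$. Lemma~\ref{lem:G} gives $F_{n-1}G_n=o(e^{-2(f_n+\eta)t})$. Lemma~\ref{lem:exp}(ii) gives $|Z_n|>e^{-(f_n+\eta)t}$ outside a thin set.
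\end{proof}

\subsection{General emitter}

\begin{theorem}\label{thm:ring}
Take any emitter, any decay and dephasing operators, and any regular initial state. If $f_1<\gamma$, then light and matter are distillably entangled outside a thin set of times. Outside that set, Eq.~\eqref{eq:wit} holds with one fixed order $n\le\gamma m/(\gamma-f_1)$.
\end{theorem}

\begin{proof}
Put $u_n=\gamma n-f_n$, allowing the value $-\infty$. Then $u_0=0$ and $u_1>0$, and Lemma~\ref{lem:exp}(i) gives $u_n\le\gamma m$. If $u_{j-1}+u_{j+1}\ge2u_j$ for $1\le j<n$, the increments do not decrease, so $u_n\ge nu_1$. This cannot hold for all $n$. Let $n$ be the first index with $u_{n-1}+u_{n+1}<2u_n$. Then $0<nu_1\le u_n\le\gamma m$, and Lemma~\ref{lem:corner} applies.
\end{proof}

The bound on $M$ is essential. If the emitter is replaced by a lossless oscillator, a product of coherent states remains a product, although $f_1<\gamma$. We now verify the hypothesis of Theorem~\ref{thm:ring}, with dark states allowed.

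\begin{theorem}\label{thm:dich}
Allow arbitrary dephasing, and consider either

(a) any emitter without decay operators, or

(b) the TCM with $0<\Gamma_i<\gamma$ for all $i$.

For every regular initial state, either $V\rho(t)=0$ for all $t$, or $f_1<\gamma$. In the first case $\rho(t)$ solves the master equation with the coupling removed. In the second case light and matter are distillably entangled outside a thin set of times.
\end{theorem}

\begin{proof}
\emph{Step 1: removing uncoupled levels.} In case (a), let $\mathcal N$ be the largest subspace of $\ker B\cap\ker B^\dagger$ preserved by $H_\B$ and all $D_j$. By maximality, $e^{i\theta M}$ also preserves it. Its projector therefore commutes with every operator in the master equation. The compression of $\rho(t)$ to $\mathcal N^\perp$ is again a solution. It has the same $\Tr V^2\rho$ and no larger photon number. So in case (a) we may assume $\mathcal N=0$.

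\emph{Step 2: the lowest block with a photon.} If $F_1\equiv0$, Lemma~\ref{lem:G} gives $a\rho=B\rho=0$, and so $V\rho\equiv0$. Otherwise, let $q$ be the least index with $a\rho_q(t_0)\ne0$ for some $t_0$. Since $a\rho_{q-1}\equiv0$, Eq.~\eqref{eq:Duh} and continuity give $\Tr(a^\dagger a\,J\rho_q)\equiv0$. Thus $a^2\rho_q\equiv0$ and $aL_i\rho_q\equiv0$. In case (b), some nonzero vector of $\Hq_{q-1}$ is then annihilated by $a$ and by all $\varsigma_i$, which forces $q=1$.

Let $U$ and $U_0$ be the largest invariant subspaces of $\Hq_q$ contained in $\ker a^2$ and in $\ker a$, respectively. Let $P$ project onto $W=U\cap U_0^\perp$. By Lemma~\ref{lem:obs}, $\rho_q(t_0)$ is supported in $U$, and it is not supported in $U_0$. Put
\[
\sigma(t)=P\,[e^{t\Lambda}\rho_q(t_0)]\,P,\qquad \sigma(0)\ne0 .
\]
The Hermitian operators $D_j$ commute with $P$. Since $U$ and $U_0$ are invariant, $\sigma$ evolves by a generator of the form \eqref{eq:Lam}, with $K$ replaced by $K_W=PKP$. Also
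\begin{equation}\label{eq:sig}
\frac{d}{dt}\Tr\sigma=-\Tr R\sigma,\qquad F_1(t_0+t)\ge\Tr a^\dagger a\,\sigma(t).
\end{equation}

\emph{Step 3: no invariant subspace has a fixed photon number.} Let $E\subset W$ be preserved by $K_W$ and all $D_j$. If $E$ consists of zero-photon vectors, then $U_0\oplus E$ is invariant, so $E=0$.

Suppose instead that $E$ consists of one-photon vectors. For $\psi\in E$, write $K\psi=K_W\psi+\chi$ with $\chi\in U_0$. The two-photon component of this equation gives $B\psi=0$. The zero-photon component gives $\chi=-iaB^\dagger\psi$. Since $K\chi\in U_0$ has no photons, $a^\dagger B\chi=0$. Hence $\|\chi\|^2=-i\langle a^\dagger B\chi|\psi\rangle=0$, and $B^\dagger\psi=0$. In case (a), $E$ is now preserved by $H$ and all $D_j$, so $E\subset\ket1\otimes\mathcal N=0$. In case (b), $\psi$ is a multiple of $\ket1\ket{0\cdots0}$, which $B^\dagger$ does not annihilate. Again $E=0$.

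\emph{Step 4: slow decay.} Let $\Pi$ project onto the photon vacuum. By Step 3 and Lemma~\ref{lem:obs} on $W$, there is $c>0$ such that
\begin{equation}\label{eq:two}
\int_0^1\Tr[O\sigma(t+s)]\,ds\ge c\Tr\sigma(t)\qquad\text{for } O=a^\dagger a\text{ and }O=\Pi .
\end{equation}
As a quadratic form on $U$, we have $R\le\gamma-b\Pi$. Here $b=\gamma$ in case (a), and $b=\gamma-\max_i\Gamma_i>0$ in case (b). So $z(t)=e^{\gamma t}\Tr\sigma(t)$ satisfies $\dot z\ge be^{\gamma t}\Tr\Pi\sigma$, and Eq.~\eqref{eq:two} gives $z(t+1)\ge(1+bc)z(t)$. Equations~\eqref{eq:sig} and \eqref{eq:two} now yield $f_1\le\gamma-\ln(1+bc)<\gamma$.
\end{proof}

In the JCM and the $\mathrm{OH}^+$ model, $V$ is invertible on $\Hq_q$ for $q\ge1$. So for the JCM with $0\le\Gamma<\gamma$, and for the $\mathrm{OH}^+$ model, \emph{every regular state with $\av Q>0$ is separable only for a finite total time}. For example, a product of thermal states at a common temperature is stationary in the closed resonant JCM, but any leakage makes it entangled. The exceptional set can be unbounded. For $\Gamma=0$ and $\gamma<4g$, the resonant trajectory from $\ket{0,1}$ without dephasing is separable at each of the infinitely many zeros of the Rabi amplitudes.

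\subsection{Two-level atom with spontaneous emission}

\begin{theorem}\label{thm:phase}
Consider the resonant JCM without dephasing, and put $\delta=\Gamma-\gamma$.

(i) If $\delta<0$ or $\delta>8g/\sqrt3$, every regular initial state other than $\ket{0,0}$ is distillably entangled outside a thin set of times.

(ii) If $0\le\delta\le8g/\sqrt3$, some regular initial state other than $\ket{0,0}$ is separable at all times.

(iii) If $0<\delta<8g/\sqrt3$, some entangled regular initial state becomes separable after a finite time and remains so.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:dich} covers $\delta<0$, so let $\delta\ge0$. Multiply the excited atomic basis vector by $-i$. In the basis $(\ket{q,0},\ket{q-1,1})$ of $\Hq_q$,
\[
K=-i\omega q-\frac{\nu_q}2+A_q,\qquad \nu_q=\gamma q+\frac\delta2,\qquad
A_q=\begin{pmatrix}\delta/4&-g\sqrt q\\ g\sqrt q&-\delta/4\end{pmatrix}.
\]
The slowest population decay rate in this block is
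\begin{equation}\label{eq:rq}
r_q=\nu_q-\operatorname{Re}\Omega_q,\qquad\Omega_q=\sqrt{\delta^2/4-4g^2q},
\end{equation}
and it increases with $q$. We have $r_2-2r_1=2\operatorname{Re}\Omega_1-\operatorname{Re}\Omega_2-\delta/2$. If $\Omega_2$ is real, this is positive by strict concavity of the square root. Otherwise its sign is that of $\operatorname{Re}\Omega_1-\delta/4$. Therefore
\begin{equation}\label{eq:thr}
r_2>2r_1\quad\Longleftrightarrow\quad\delta>8g/\sqrt3,
\end{equation}
and $r_2=2r_1$ only for $\delta=0$ and $\delta=8g/\sqrt3$.

\emph{Part (i).} Lemma~\ref{lem:exp}(i) and downward induction in Eq.~\eqref{eq:Duh} give $f_2\ge r_2$ and $f_1\ge r_1>\gamma$. If the state is supported in $Q\le1$, then $f_2=\infty$. In that case $F_1$ is an exponential polynomial, nonzero by Lemma~\ref{lem:G}, so $f_1<\infty$.

Otherwise $\rho_2(t)\ne0$ for $t>0$. Since $\ket{2,0}$ is not an eigenvector of $K$, at some time the support of $\rho_2$ contains a vector $\psi$ with a nonzero $\ket{1,1}$ component. The vectors $a\psi$ and $\varsigma\psi$ span $\Hq_1$, so $\rho_1$ is positive definite afterwards. It then dominates a multiple of the slow eigenmode, which has a nonzero photon component. Hence $f_1=r_1$, and Eq.~\eqref{eq:thr} gives $f_2>2f_1$. In both cases Lemma~\ref{lem:corner} applies with $n=1$.

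\emph{Part (ii): the trajectory.} We construct a phase-invariant solution with real blocks and normalize it at the end. Put
\[
y_q=\frac{\delta}{4g\sqrt q},\qquad Y_q=\begin{pmatrix}1&y_q\\y_q&1\end{pmatrix},\qquad\text{so that}\quad A_qY_q+Y_qA_q^T=0 .
\]
We have $y_q^2\le4/(3q)$. Thus $I/6\le Y_q\le2I$ for $q\ge2$, and $y_q\le1/24$ for $q\ge q_0=768$. For $q\ge2$, set
\[
w_q=72^{\max(q_0-q,0)^2},\qquad p_q(t)=w_q\frac{x^q}{q!}e^{-\nu_qt},\qquad\rho_q(0)=p_q(0)Y_q .
\]
The Poisson tail makes the state regular. Since $(q+1)p_{q+1}\le xe^{-\gamma t}p_q$,
\[
J(p_{q+1}Y_{q+1})\le12(\gamma+\Gamma)xe^{-\gamma t}\,p_qY_q .
\]
Iterating Eq.~\eqref{eq:Duh} gives $p_qY_q\le\rho_q\le e^{12(\gamma+\Gamma)x/\gamma}p_qY_q$. Choose $x>0$ so that the exponential is at most $49/48$. Then, for all $t\ge0$ and $q\ge2$,
\[
0\le\rho_q-p_qY_q\le p_qI/24 .
\]
So $\rho_q'=\rho_q-p_qI/6$ is positive, its diagonal entries are at most $p_q$, and its off-diagonal entry satisfies $|c_q|\le(y_q+1/24)p_q$. The ratio $p_{q-1}p_{q+1}/p_q^2$ is at least $36$ for $3\le q\le q_0$ and at least $1/2$ for $q>q_0$. It follows that
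\begin{equation}\label{eq:cq}
c_q^2\le p_{q-1}p_{q+1}/36\qquad(q\ge3).
\end{equation}

If $y_1<1$, take $\rho_1(0)=w_1Y_1$ and $\xi=(1,\theta)^T$ with $\theta=y_1$. If $y_1\ge1$, let $\xi=(1,\theta)^T$ be an eigenvector of $A_1$ with eigenvalue $\Omega_1/2\ge0$, and take $\rho_1(0)=w_1\xi\xi^T$. The constant $w_1$ is chosen below. In both cases Eq.~\eqref{eq:Duh} gives
\begin{equation}\label{eq:r1}
\rho_1(t)\ge w_1e^{-\nu_1t}\xi\xi^T,\qquad\Tr\rho_1(t)\le C(1+t)^je^{-r_1t},
\end{equation}
where $j=2$ if $\delta=4g$ and $j=0$ otherwise.

\emph{Part (ii): separability.} A positive partial transpose would not suffice here \cite{Quesada}, so we give an explicit decomposition. The unitaries $e^{i\varphi Q}$ are local, so averaging a product vector over them gives a separable operator. Apply this to
\[
\Bigl(u\ket q+\frac vz\ket{q-1}\Bigr)\otimes(\ket0+z\ket1),\qquad z>0 .
\]
Any real positive $2\times2$ matrix is $(u,v)^T(u,v)$ plus a nonnegative diagonal matrix. We conclude that a real positive block on $\Hq_q$ with off-diagonal entry $c$ becomes separable after adding
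\begin{equation}\label{eq:pay}
\alpha\pr{q-1,0}+\beta\pr{q,1},\qquad\alpha,\beta\ge0,\quad\alpha\beta\ge c^2 .
\end{equation}
We take these diagonal terms from the reserves $p_qI/6$, $q\ge2$, and from the vacuum. Each reserved entry is used once.

For $q\ge3$, complete $\rho_q'$ with $\alpha=p_{q-1}/6$ and $\beta=p_{q+1}/6$. This is allowed by Eq.~\eqref{eq:cq}.

For $q=2$, write $\rho_2'$ as $(u,v)^T(u,v)$ plus a nonnegative diagonal matrix, so that $u^2,v^2\le p_2$. With $z^2=p_3/(6p_2)$, average the product vector
\[
\Bigl(u\ket2+\frac vz\ket1+\frac{\theta v}{z^2}\ket0\Bigr)\otimes(\ket0+z\ket1).
\]
Besides $(u,v)^T(u,v)$, the average has three terms. The first is $z^2u^2\pr{2,1}$, and $z^2u^2\le p_3/6$. The second is $(v/z)^2\xi\xi^T$ on $\Hq_1$, and $(v/z)^2\le6p_2^2/p_3=C'e^{-\nu_1t}$. By Eq.~\eqref{eq:r1}, it can be subtracted from $\rho_1$ if we take $w_1=C'$. The third is a vacuum term of weight at most $36\theta^2p_2^3/p_3^2=C''e^{-\delta t/2}$.

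For $q=1$, complete the positive remainder of $\rho_1$ as in Eq.~\eqref{eq:pay}, with $\beta=p_2/6$ and $\alpha=6(\Tr\rho_1)^2/p_2$.

All unused terms are diagonal in the product basis. Since $r_2=\nu_2$ in this parameter range, the total vacuum weight required is at most
\begin{equation}\label{eq:vac}
C\bigl[e^{-\delta t/2}+(1+t)^{2j}e^{-(2r_1-r_2)t}\bigr].
\end{equation}
This is bounded, because $2r_1\ge r_2$, with strict inequality at $\delta=4g$. The vacuum population never decreases and does not affect the other blocks. A large enough $\rho_0(0)$ therefore proves (ii).

\emph{Part (iii).} Use the same construction with $\rho_0(0)=0$. The block $\rho_1(0)$ has a nonzero off-diagonal entry, so the initial partial transpose has a negative minor on $\ket{0,0},\ket{1,1}$. For $t>0$, $\rho_0(t)$ is positive and nondecreasing, while the bound \eqref{eq:vac} now tends to zero. The state is therefore separable at all large times.
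\end{proof}

Increasing the spontaneous emission rate thus first makes permanent sudden death possible and then forbids it again. The case $\delta=0$ shows that the strict inequality $\Gamma_i<\gamma$ in Theorem~\ref{thm:dich} cannot be weakened to $\Gamma_i\le\gamma$.

\subsection{Discord in the JCM and the $\mathrm{OH}^+$ model}

Entangled states have nonzero discord, so the discord is positive wherever the theorems above give entanglement. For phase-invariant states we can also determine its size.

\begin{theorem}\label{thm:discord}
Consider the JCM with $0\le\Gamma<\gamma$ and any detuning and dephasing, or the $\mathrm{OH}^+$ model. Let the initial state be regular and phase invariant, with $\av Q>0$. Then $\lambda=f_1$ lies in $(0,\gamma)$, and for every $\mu<\min(\gamma,2\lambda)$,
\begin{equation}\label{eq:law}
\mathcal D(t)=\Delta S(\rho_1(t))+O(e^{-\mu t}),\qquad E_F(t)=O(e^{-\mu t}).
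\end{equation}
For every $\eta>0$, we have $e^{-(\lambda+\eta)t}\le\mathcal D(t)\le e^{-(\lambda-\eta)t}$ outside a thin set. In particular, $E_F/\mathcal D$ tends to zero exponentially outside a thin set.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:dich} gives $\lambda<\gamma$. Since $\gamma\int_0^\infty F_1\,dt\le\av Q_{t=0}$, Lemma~\ref{lem:exp}(ii) gives $\lambda>0$. Let $\epsilon(t)$ be the probability of $Q\ge1$. In both models $M\le CB^\dagger B$, so $\epsilon\le F_1+CG_0$, and Lemma~\ref{lem:G} gives $r[\epsilon]\ge\lambda$. As $m=1$, the blocks with $q\ge2$ have total weight $O(e^{-\gamma t})$. They contribute $O(e^{-\gamma t})$ to $\Delta S(\rho)=\sum_q\Delta S(\rho_q)$. By subadditivity and convexity, they add at most this order to the right side of Eq.~\eqref{eq:sand} and to $E_F$. It remains to treat
\[
\rho_0=\pr0\otimes\tau,\qquad\rho_1=\sum_i\pr{\psi_i},\qquad\psi_i=\ket1u_i+\ket0v_i,
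\]
where $Mu_i=0$ and $Mv_i=v_i$.

Put $X=\sum_i\pr{u_i}$. We claim that $X\le\kappa\tau$ at large times, with $\kappa=C\epsilon$. In the JCM this is clear, since $\tau$ is a scalar tending to one. In the $\mathrm{OH}^+$ model, $\dot\tau=\gamma X$ in the frame rotating with $H_\B$. In that frame $\tau$ increases to a limit $\tau_\infty$, whose support contains the supports of all $X(t)$. Eventually $\tau\ge\tau_\infty/2$, and the claim follows from $\Tr X\le\epsilon$.

For a measurement operator with photon matrix elements $\pi_{pp'}$, set
\[
\alpha^2=\pi_{11}+\pi_{00}/\kappa,\qquad\beta=\pi_{10}/\alpha .
\]
Outcomes with $\alpha=0$ do not contribute. Since $|\pi_{10}|^2\le\pi_{00}\pi_{11}$, we have $|\beta|^2\le\min(\pi_{00},\kappa\pi_{11})$. The conditional state obtained from $\rho_0+\rho_1$ equals
\[
\sum_i\pr{\alpha u_i+\beta v_i}+\pi_{00}(\tau-X/\kappa)+(\pi_{00}-|\beta|^2)\sum_i\pr{v_i}.
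\]
The last two terms are positive and commute with $M$. So its $\Delta S$ is at most $\sum_ih(\alpha^2\|u_i\|^2,|\beta|^2\|v_i\|^2)$. Summed over $i$ and over outcomes, the first arguments total at most one, and the second at most $\kappa\epsilon$. The sum is therefore at most $h(1,\kappa\epsilon)=O(\epsilon^2\ln(1/\epsilon))$, uniformly in the measurement. Equation~\eqref{eq:sand} now proves the first formula in Eq.~\eqref{eq:law}.

For $E_F$, average the vectors $\zeta_i=\kappa^{-1/2}\ket0u_i+\psi_i$ over $e^{i\varphi Q}$. This gives $\rho_0+\rho_1$ up to the separable remainder $\pr0\otimes(\tau-X/\kappa)$. The vector $\zeta_i$ differs from the product $(\kappa^{-1/2}\ket0+\ket1)\otimes(u_i+\kappa^{1/2}v_i)$ by $\kappa^{1/2}\ket1v_i$. Its smaller squared Schmidt coefficient is thus at most $\kappa\|v_i\|^2$. The average entanglement is again at most $h(1,\kappa\epsilon)$, which proves the second formula.

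Finally, Pinsker's inequality gives
\[
\frac{|\Tr a^\dagger B\rho_1|^2}{2\|B\|^2\epsilon}\le\Delta S(\rho_1)\le\epsilon\ln2 .
\]
Here $\Tr a^\dagger B\rho_1=Z_1+O(e^{-\gamma t})$. By Eq.~\eqref{eq:rZ} and Lemma~\ref{lem:exp}(ii), $|Z_1|\ge e^{-(\lambda+\eta)t}$ outside a thin set. For small $\eta$, the lower bound is then at least $ce^{-(\lambda+3\eta)t}$. Since $\mu$ can be chosen above $\lambda$ and $\eta$ is arbitrary, the remaining claims follow.
\end{proof}

As an example, take the open JCM of Ref.~\cite{Miao}, which is resonant, has no atomic noise, and starts from $\ket{0,1}$. Write $e^{tK}\ket{0,1}=u\ket{1,0}+v\ket{0,1}$. The concurrence is $2|uv|$, and the leading term of the discord is $h(|u|^2,|v|^2)$. By Eq.~\eqref{eq:rq} with $\delta=-\gamma$, both decay at the rate
\[
\lambda=\gamma/2-\operatorname{Re}\sqrt{\gamma^2/4-4g^2}.
\]
This accounts for the agreement observed there, although $E_F$ decays twice as fast. The rate grows with $\gamma$ up to $\gamma=4g$, the largest value simulated in Ref.~\cite{Miao}. Beyond that point it decreases, as is familiar from the Purcell regime.

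\section{Conclusion}

Photon leakage alone cannot permanently disentangle a cavity mode from a finite emitter with which it interacts. For every regular initial state on which the coupling acts, the total time spent in separable states is finite. The same holds with dephasing, and for any number of atoms that all decay at positive rates below $\gamma$. In the resonant JCM the conclusion fails exactly when $\gamma\le\Gamma\le\gamma+8g/\sqrt3$. For the phase-invariant states of Theorem~\ref{thm:discord}, photon counting is asymptotically optimal, and the discord decays at the rate of the photon number.

These results assume one undriven mode, the rotating wave approximation and zero temperature. The surviving entanglement can be exponentially small, and we give no bound on its onset time that is uniform in the initial state. The extension to several modes, and the exact boundary in Theorem~\ref{thm:phase} for a detuned atom, remain open.

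\end{document}
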